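\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{assum}{Assumptions on $\Gamma$}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\title[Poincar\'e through reverse H\"older inequalities]{Poincar\'e and Harnack inequalities through reverse H\"older inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35, 42B20, 31E05, 53C21, 53A10}
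\keywords{Poincar\'e inequality, reverse H\"older inequality, Harnack inequality, Riesz transform, Ricci curvature, stable minimal hypersurface}

\begin{document}

\begin{abstract}
On a doubling space, a Poincar\'e inequality implies a reverse H\"older inequality for the gradient of harmonic functions. We prove the converse, for every exponent, under a necessary lower bound for the first Dirichlet eigenvalue of balls. On manifolds this is a new characterisation of the parabolic Harnack inequality. It follows that the reverse H\"older inequality in $L^p$ gives the boundedness of the Riesz transform on $L^{p+\eps}$ with no assumption on the heat kernel, and that its validity for some $p>2$ is stable under elliptic perturbations of any size.

As an application, we prove the Li--Yau estimates on $n$-manifolds with a Euclidean Sobolev inequality and Euclidean volume growth on which $-\gamma\Delta+\Ric\ge0$, in the optimal range $\gamma<\frac{n-1}{n-2}$. In particular, the Harnack inequality holds on stable minimal immersed hypersurfaces with Euclidean volume growth.
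\end{abstract}

\maketitle

\section{Introduction}

Two hypotheses recur in the study of Riesz transforms on $L^p$ for $p>2$. The Poincar\'e inequality says that the space has no bottleneck at any scale. The reverse H\"older inequality, which goes back to Meyers \cite{Me} and Gehring \cite{Ge}, says that the energy of a harmonic function cannot concentrate on a small set. The first implies the second, and Bernicot and Frey \cite{BF} proposed the second as a weaker substitute for the first. We show that, for diffusions, the two hypotheses are equivalent. Since reverse H\"older inequalities can be read off from Bochner's formula, this also gives a new way of proving Poincar\'e and Harnack inequalities.

\subsection{Setting}\label{sec:setting}

Let $(X,d)$ be a complete, unbounded, geodesic metric space, and let $\mu$ be a Borel measure which is positive and finite on balls. Balls are open, $\lambda B$ is the concentric dilate of $B$, and we write $|E|=\mu(E)$ and $V(x,r)=|B(x,r)|$. We assume the doubling property: for some $\nu>0$,
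\begin{equation}\label{VD}\tag{$V\!D$}
V(x,r)\lesssim (r/s)^\nu\, V(x,s),\qquad x\in X,\quad r\ge s>0.
\end{equation}
Integrals are taken with respect to $\mu$ unless otherwise indicated, and $\fint$ denotes an average.

Fix $q\in(1,\infty)$. The case relevant to heat kernels is $q=2$. Let $\F\subset L^q_{\rm loc}(X)$ be a vector space of real functions containing the constants, and let $\Gamma$ map $\F$ to non-negative functions in $L^q_{\rm loc}(X)$. Pointwise relations are understood almost everywhere.

\begin{assum}
For $f,g\in\F$ and $a,b\in\R$:
\begin{enumerate}
\item[$(\Gamma1)$] $\Gamma(af+bg)\le |a|\Gamma f+|b|\Gamma g$.
\item[$(\Gamma2)$] $\max(f,a)\in\F$, and $\Gamma f=0$ on $\{f=a\}$.
\item[$(\Gamma3)$] If $\chi$ is bounded and Lipschitz, then $\chi f\in\F$ and $\Gamma(\chi f)\le|\chi|\Gamma f+\Lip(\chi)|f|$.
\item[$(\Gamma4)$] If $f_k\in\F$, $\Gamma f_k\le G_k$, and $f_k\to u$, $G_k\to G$ in $L^q_{\rm loc}$, then $u\in\F$ and $\Gamma u\le G$.
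\item[$(\Gamma5)$] If $\Gamma f=0$ on a ball, then $f$ is constant on that ball.
\end{enumerate}
\end{assum}

By a \emph{manifold} we mean a complete, connected, non-compact Riemannian manifold $M$, with a measure of smooth positive density. There $\F=W^{1,q}_{\rm loc}(M)$ and $\Gamma f=|\nabla f|$, and all five properties hold. Other examples are given in Section \ref{sec:ex}.

\subsection{Notation}

Let $\F_0(B)$ be the space of those $f\in\F$ which vanish outside $B$. A function $u\in\F$ is \emph{harmonic} in $B$ if $\int_B(\Gamma u)^q\le\int_B(\Gamma(u+\phi))^q$ for every $\phi\in\F$ with compact support in $B$.

In the following three properties, $B$ is an arbitrary ball and $r$ is its radius. The Poincar\'e inequality is
\begin{equation}\label{P}\tag{$P_q$}
\int_B\Big|f-\fint_Bf\Big|^q\lesssim r^q\int_B(\Gamma f)^q,\qquad f\in\F.
\end{equation}
For $p\in(q,\infty]$, the reverse H\"older inequality is
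\begin{equation}\label{RH}\tag{$RH_p$}
\Big(\fint_B(\Gamma u)^p\Big)^{1/p}\lesssim\Big(\fint_{2B}(\Gamma u)^q\Big)^{1/q},\qquad u\text{ harmonic in }2B,
\end{equation}
with a supremum on the left if $p=\infty$. By a covering argument, the factor $2$ may be replaced with any $\lambda>1$. The third property is
\begin{equation}\label{FK}\tag{$FK$}
\int_B|f|^q\lesssim r^q\int_B(\Gamma f)^q,\qquad f\in\F_0(B).
\end{equation}
For $q=2$ this is the standing assumption (1.1) of \cite{BF}. It only says that the first Dirichlet eigenvalue of a ball satisfies $\lambda_1(B)\gtrsim r^{-2}$, with no gain for functions of small support.

On a manifold we take $q=2$. We write $L=-\Delta\ge0$ for the weighted Laplacian and $p_t$ for its heat kernel. Property $(R_p)$ is the boundedness of $\nabla L^{-1/2}$ on $L^p$, and $(G_p)$ is the uniform boundedness of $\sqrt t\,\nabla e^{-tL}$ on $L^p$. The Li--Yau estimates are
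\begin{equation}\label{LY}\tag{$LY$}
\frac{e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)}\lesssim p_t(x,y)\lesssim\frac{e^{-cd(x,y)^2/t}}{V(x,\sqrt t)} .
\end{equation}
They are equivalent to the parabolic Harnack inequality, and also to \eqref{VD} together with $(P_2)$.

\subsection{Main results and state of the art}

For $1<p<2$, property $(R_p)$ was proved in \cite{CD} under doubling and Gaussian upper bounds, and recently in \cite{CJLL} on every complete manifold. For $p>2$ some hypothesis is needed. Under \eqref{VD} and $(P_2)$, it is equivalent to $(G_p)$ and to \eqref{RH}; see \cite{ACDH,Sh,AC,BF,CJKS}. Results which do not assume $(P_2)$ can be found in \cite{CCH,CMO,Ji,CDLY}. Bernicot and Frey showed that $(P_2)$ can be replaced with \eqref{RH}: in the presence of \eqref{FK} and off-diagonal bounds for the semigroup, \eqref{RH} and $(G_p)$ imply $(R_s)$ for $2<s<p$ \cite[Theorem 1.1]{BF}. The scope of their theorem depends on the following question.

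\begin{question}\label{Q1}
Which spaces satisfy a reverse H\"older inequality? Can it hold without the Poincar\'e inequality?
\end{question}

The known analytic criteria for $(P_2)$ start from upper heat kernel bounds and from some quantitative control of oscillations. This control may be the elliptic Harnack inequality \cite{HS}, a gradient estimate with $p>\nu$ \cite{BCF}, or another Poincar\'e inequality $(P_p)$, as in \cite{BCF} and \cite[Corollary 3.8]{BF}. In contrast, \eqref{RH} only compares the gradient with itself, and $p$ may be arbitrarily close to $2$. Our main result is that it nevertheless suffices.

\begin{theorem}\label{thm:main}
Let $(X,\mu,\Gamma)$ be as in Section \ref{sec:setting}, with $q\in(1,\infty)$. If \eqref{FK} holds, and \eqref{RH} holds for some $p>q$, then \eqref{P} holds. Its constant depends only on $p$, $q$ and the constants in \eqref{VD}, \eqref{FK} and \eqref{RH}.
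\end{theorem}

In all the examples of Section \ref{sec:ex}, the converse is a known consequence of the theorem of Keith and Zhong \cite{KZ}. Thus an unbounded, complete, geodesic, doubling space supports a $q$-Poincar\'e inequality if and only if its upper gradients satisfy $(\Gamma5)$, \eqref{FK} and a reverse H\"older inequality.

On manifolds, Theorem \ref{thm:main} removes $(G_p)$ and all heat kernel assumptions from \cite[Theorem 1.1]{BF}, and turns that result into an equivalence.

\begin{theorem}\label{thm:riesz}
Let $M$ be a doubling manifold. The parabolic Harnack inequality holds if and only if $M$ satisfies \eqref{FK} and \eqref{RH} for some $p>2$. Moreover, for each $p\in(2,\infty)$,
\[
\eqref{FK}+\eqref{RH}\iff\eqref{LY}+(R_p),
\]
and in this case there is $\eps>0$ such that $(R_s)$ holds for $1<s<p+\eps$.
\end{theorem}

The framework of \cite{BF} also contains operators with potentials or Dirichlet boundary conditions. We do not consider those here. We can say exactly when \eqref{FK} is needed.

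\begin{theorem}\label{thm:fk}
{\rm(a)} A doubling manifold with $(RH_\infty)$ satisfies \eqref{FK}. Hence it satisfies \eqref{LY}, and $(R_p)$ for all $p\in(1,\infty)$.

{\rm(b)} There is a doubling surface which satisfies \eqref{RH} for all $p<\infty$, but neither \eqref{FK} nor $(P_2)$.
\end{theorem}

We next turn to curvature. Let $M$ have dimension $n\ge3$ and carry its Riemannian measure, and let $\rho(x)$ be the lowest eigenvalue of $\Ric_x$. Li and Yau \cite{LY} proved \eqref{LY} when $\rho\ge0$. A much weaker condition, which arises from stability problems, is
\begin{equation}\label{Ric}\tag{$\Ric_\gamma$}
\int_M\big(\gamma|\nabla\phi|^2+\rho\,\phi^2\big)\ge0,\qquad\phi\in C_c^\infty(M).
\end{equation}
Conditions of this kind restrict the number of ends \cite{CSZ,LW}. For $\gamma<1$, they were combined in \cite{CMO} with Gaussian upper bounds to obtain $(R_p)$ for some $p>2$. To our knowledge, Gaussian lower bounds have required additional Kato-type or integrability assumptions on $\rho$, as in \cite{De,Ca}. We show that none is needed. Consider the Sobolev inequality
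\begin{equation}\label{S}\tag{$S_\sigma$}
\Big(\fint_B|\phi|^{2\sigma}\Big)^{1/\sigma}\lesssim r^2\fint_B|\nabla\phi|^2,\qquad \phi\in C_c^\infty(B).
\end{equation}
On a doubling manifold, it holds for some $\sigma>1$ if and only if the upper bound in \eqref{LY} holds \cite{SC}.

\begin{theorem}\label{thm:ric}
Let $M^n$, $n\ge3$, satisfy \eqref{VD}, \eqref{S} with $\sigma>1$, and \eqref{Ric} with $\gamma>0$. Assume that
\[
\text{either}\quad\gamma\le\frac n{n-1},\qquad\text{or}\quad\sigma=\frac n{n-2}\ \text{ and }\ \gamma<\frac{n-1}{n-2}.
\]
Then $M$ satisfies $(P_2)$ and \eqref{LY}, with constants depending only on $n,\gamma,\sigma$ and the constants in \eqref{VD} and \eqref{S}. Moreover $(R_p)$ holds for
\[
1<p<p_*:=\frac{2\sigma}\gamma\Big(1+\sqrt{1-\tfrac{n-2}{n-1}\gamma}\Big),
\]
and $p_*>2$. For $\sigma=\frac n{n-2}$ and $\gamma=\frac{n-1}{n-2}$, inequality $(P_2)$ can fail.
\end{theorem}

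The second case applies whenever $M$ has the Euclidean Sobolev inequality and $V(x,r)\lesssim r^n$. This includes minimal hypersurfaces with Euclidean volume growth.

\begin{coro}\label{cor:min}
Let $M^n\to\R^{n+1}$, $n\ge3$, be a complete connected minimal immersion with second fundamental form $\II$. Suppose that its intrinsic balls satisfy $V(x,r)\le\Theta r^n$, and that for some $\eta>\frac{n-2}n$,
\[
\eta\int_M|\II|^2\phi^2\le\int_M|\nabla\phi|^2,\qquad\phi\in C_c^\infty(M).
\]
Then $(P_2)$, \eqref{LY} and the parabolic Harnack inequality hold, with constants depending only on $n,\eta,\Theta$. This applies to two-sided stable immersions, for which $\eta=1$. It fails for $\eta=\frac{n-2}n$.
\end{coro}

For area-minimising hypersurfaces, Poincar\'e and Harnack inequalities are due to Bombieri and Giusti \cite{BG}, who argued by compactness. A compactness theory also exists for embedded stable hypersurfaces \cite{SS}. Our proof uses no regularity theory, allows self-intersections, and gives computable constants.

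Finally, consider operators $L_A=-\dive(A\nabla)$, where $A$ is a bounded, measurable, complex, uniformly accretive coefficient field. By \cite[Proposition 5.1 and Theorem 1.4]{BF}, reverse H\"older inequalities pass from $L$ to $L_A$ when $\|A-\mathrm{Id}\|_\infty$ is small. Smallness turns out to be unnecessary.

\begin{theorem}\label{thm:pert}
Let $M$ be a doubling manifold with \eqref{FK}. Suppose that \eqref{RH} holds for the solutions of one operator $L_{A_0}$ and one $p>2$. Then $M$ satisfies $(P_2)$. Consequently, for every $A$ there is $\eps>0$ such that the solutions of $L_A$ satisfy $(RH_{2+\eps})$ and, if $A$ is real and symmetric, $\nabla L_A^{-1/2}$ is bounded on $L^s$ for $1<s<2+\eps$.
\end{theorem}

The idea of the proof of Theorem \ref{thm:main} is as follows. If the Poincar\'e inequality fails, there is a function of small energy which passes from $0$ to $1$ across a small set. By \eqref{RH}, minimisers cannot keep their energy on such a set. Hence the energy can be lowered by a large factor while the function is almost unchanged. The same mechanism yields a Faber--Krahn inequality, which lets us shrink the transition set. Alternating the two steps drives the energy to zero, and $(\Gamma5)$ gives a contradiction.

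The comparison with harmonic functions on small balls follows \cite{Sh} and \cite[Lemma 2.10]{BF}. The iteration is modelled on De Giorgi's, and the final summation over levels is Maz'ya's truncation method. The new ingredient is Proposition \ref{prop:relax}, together with its use to replace the function at every step of the iteration.

\section{Examples and Preliminaries}

\subsection{Examples}\label{sec:ex}

Besides manifolds, properties $(\Gamma1)$--$(\Gamma4)$ hold in the following situations.
\begin{itemize}
\item \textbf{Metric measure spaces.} Here $q$ is arbitrary, $\F$ is the local Newtonian space $N^{1,q}_{\rm loc}(X)$, and $\Gamma f$ is the minimal $q$-weak upper gradient; see \cite[Chapters 1 and 2]{BB}.
\item \textbf{Dirichlet spaces.} Here $q=2$, $\F$ is the local domain of a strongly local regular Dirichlet form with carr\'e du champ $(\Gamma f)^2$, and $d$ is the intrinsic distance, assumed to induce the topology; see \cite{St,CJKS}.
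\end{itemize}
In these two situations $(\Gamma5)$ is an additional, purely qualitative hypothesis. It is clearly necessary for \eqref{P}. It excludes, for instance, two copies of $\R^n$ with $n>q$ joined at a single point.

\subsection{Preliminaries}

We shall use three known results. The first is due to Grigor'yan and Saloff-Coste, and to Sturm for Dirichlet spaces.

\begin{theorem}[\cite{Gr,SC,St}]\label{thm:GS}
On a manifold or a Dirichlet space, the following are equivalent: \eqref{VD} together with $(P_2)$; \eqref{LY}; the parabolic Harnack inequality. They imply the mean value inequality $\sup_B|u|\lesssim\fint_{2B}|u|$ for $u$ harmonic in $2B$.
\end{theorem}

The second is \cite[Theorem 1.9]{CJKS} and its corollary, combined with \cite{CD} for exponents below $2$.

\begin{theorem}\label{thm:CJKS}
Consider a non-compact manifold or Dirichlet space with \eqref{VD} and $(P_2)$, and let $p\in(2,\infty)$. Then $(R_p)$ holds if and only if
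\begin{equation}\label{eq:weakRH}
\Big(\fint_B(\Gamma u)^p\Big)^{1/p}\lesssim\frac1r\fint_{2B}|u|
\end{equation}
for all balls $B$ of radius $r$ and all harmonic functions $u$ on $2B$. In this case $(R_s)$ holds for $1<s<p+\eps$, for some $\eps>0$.
\end{theorem}

The third is the converse of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:conv}
On manifolds and in the examples above, \eqref{VD} and \eqref{P} imply \eqref{FK}, and \eqref{RH} for some $p>q$. On a manifold the same holds for the solutions of any $L_A$, with $p$ depending on $A$.
\end{theorem}

Here \eqref{RH} comes from Caccioppoli's inequality, the self-improvement of \eqref{P} \cite{KZ}, the Sobolev--Poincar\'e inequality \cite{HK} and Gehring's lemma. See \cite[Section 2.1]{AC} for the argument, which uses the equation only through Caccioppoli's inequality, and \cite{BB} for these tools and for \eqref{FK} in metric spaces. None of these three theorems is used in the proof of Theorem \ref{thm:main}.

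\subsection{Harmonic functions}

By $(\Gamma1)$ and $(\Gamma2)$, the operator $\Gamma$ is local: $\Gamma f=\Gamma g$ on every level set of $f-g$. For $a<b$, put
\[
T_{a,b}(t)=\min\Big(1,\frac{(t-a)_+}{b-a}\Big).
\]
Then $T_{a,b}(f)\in\F$ and $\Gamma T_{a,b}(f)=(b-a)^{-1}\one_{\{a<f<b\}}\Gamma f$.

\begin{lemma}\label{lem:exist}
Assume \eqref{FK}. Let $B$ be a ball, $f\in\F$ and $m\ge0$. Then $\int_B\big((\Gamma v)^q+m|v-f|^q\big)$ attains its minimum over $v\in f+\F_0(B)$. If $m=0$, every minimiser is harmonic in $B$.
\end{lemma}

\begin{proof}
For a minimising sequence, $(v_j-f,\Gamma v_j)$ is bounded in $L^q(B)\times L^q(B)$ by \eqref{FK}, and $\Gamma v_j=\Gamma f$ outside $B$. By Mazur's lemma, convex combinations of the tails of a subsequence converge strongly. By $(\Gamma1)$ and $(\Gamma4)$, the limit gives a minimiser. The last claim holds by definition.
\end{proof}

We use \eqref{RH} only through the following consequence of H\"older's inequality. If $h$ is harmonic in $2Q$ and $S$ is measurable, then
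\begin{equation}\label{eq:NC}
\int_{S\cap Q}(\Gamma h)^q\lesssim\Big(\frac{|S\cap Q|}{|Q|}\Big)^{1-q/p}\int_{2Q}(\Gamma h)^q.
\end{equation}

\section{The Poincar\'e inequality under the reverse H\"older property}\label{sec:main}

In this section we assume \eqref{FK} and \eqref{RH}, and we set
\[
\alpha=\tfrac12\min(1,q-1)\,\min\Big(\frac1\nu,\,1-\frac qp\Big).
\]

\subsection{Functions with concentrated gradient}

\begin{proposition}\label{prop:relax}
Let $B$ be a ball of radius $r$, let $\tau\in(0,\frac12]$ and $f\in\F$. Put $S=B\cap\{\Gamma f>0\}$ and $\theta=|S|/|B|$. Then there are a concentric ball $B'$ with radius in $[(1-\tau)r,r]$ and a function $w\in f+\F_0(B')$ such that
\[
\int_{B'}\big((\Gamma w)^q+r^{-q}|w-f|^q\big)\lesssim\frac{\theta^\alpha}\tau\int_B(\Gamma f)^q.
\]
\end{proposition}

\begin{proof}
Put $E=\int_B(\Gamma f)^q$ and $\delta=\theta^{1/(2\nu)}$. If $\theta=0$, then $E=0$. If $\delta>\tau$, then $\theta^\alpha/\tau>1$. In both cases we can take $B'=B$ and $w=f$. So assume $0<\delta\le\tau$.

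The annulus $B\setminus(1-\tau)B$ contains $\lfloor\tau/\delta\rfloor\ge\tau/(2\delta)$ disjoint shells of width $\delta r$. Hence there are concentric balls $B''\subset B'$, with radii in $[(1-\tau)r,r]$ differing by $\delta r$, such that
\begin{equation}\label{eq:shell}
\int_{B'\setminus B''}(\Gamma f)^q\le\frac{2\delta}\tau E.
\end{equation}

\medskip\noindent\textbf{Step 1:} Choice of $w$.

Let $w$ minimise $\int_{B'}\big((\Gamma v)^q+r^{-q}|v-f|^q\big)$ over $f+\F_0(B')$, and let $J$ be the minimum. Comparison with $(1-t)w+tf$ gives, for $0\le t\le1$,
\[
J\le\int_{B'}\Big(\big((1-t)\Gamma w+t\Gamma f\big)^q+(1-t)^qr^{-q}|w-f|^q\Big),
\]
with equality at $t=0$. So the derivative of the right side at $t=0$ is non-negative, which means that
\begin{equation}\label{eq:EL}
J\le\int_{S\cap B'}(\Gamma w)^{q-1}\,\Gamma f.
\end{equation}

\medskip\noindent\textbf{Step 2:} Comparison with harmonic functions.

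Cover $B''$ by balls $Q_i$ of radius $\delta r/2$, centred at the points of a maximal $\delta r/2$-separated subset of $B''$. The balls $2Q_i$ lie in $B'$ and have bounded overlap, and $|Q_i|\gtrsim\delta^\nu|B|$. Put
\[
J_i=\int_{2Q_i}\big((\Gamma w)^q+r^{-q}|w-f|^q\big),\qquad\text{so that}\quad\sum_iJ_i\lesssim J.
\]
Let $h_i$ minimise $\int_{2Q_i}(\Gamma v)^q$ over $w+\F_0(2Q_i)$. In this step $\|\cdot\|$ is the norm of $L^q(2Q_i)$. We have $\|\Gamma h_i\|^q\le J_i$, so \eqref{FK} gives $\|h_i-w\|\lesssim\delta rJ_i^{1/q}$. Since $h_i$ is a competitor for $w$ and agrees with it outside $2Q_i$,
\begin{equation}\label{eq:almost}
\|\Gamma w\|^q-\|\Gamma h_i\|^q\le r^{-q}\big(\|h_i-f\|^q-\|w-f\|^q\big)\lesssim\delta J_i.
\end{equation}

For $a,b\ge0$ let $D(a,b)=\frac{a^q+b^q}2-(\frac{a+b}2)^q\ge0$. By strict convexity and homogeneity, $D(a,b)\gtrsim a^q$ when $b\le a/2$. Hence $a^q\lesssim b^q+D(a,b)$ for all $a,b\ge0$. Since $(w+h_i)/2$ is a competitor for $h_i$, we have $\|(\Gamma w+\Gamma h_i)/2\|\ge\|\Gamma h_i\|$. With \eqref{eq:almost}, this gives $\int_{2Q_i}D(\Gamma w,\Gamma h_i)\lesssim\delta J_i$. Therefore
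\begin{equation}\label{eq:compare}
\int_{S\cap Q_i}(\Gamma w)^q\lesssim\int_{S\cap Q_i}(\Gamma h_i)^q+\delta J_i .
\end{equation}

\medskip\noindent\textbf{Step 3:} Conclusion.

We have $|S\cap Q_i|/|Q_i|\lesssim\theta\delta^{-\nu}=\theta^{1/2}$. Apply \eqref{eq:NC} to $h_i$ and sum \eqref{eq:compare} over $i$ to obtain
\[
\int_{S\cap B''}(\Gamma w)^q\lesssim\zeta J,\qquad\zeta:=\theta^{\frac12(1-\frac qp)}+\delta.
\]
Now split the integral in \eqref{eq:EL} between $B''$ and $B'\setminus B''$. H\"older's inequality and \eqref{eq:shell} give
\[
J\lesssim(\zeta J)^{1-\frac1q}E^{\frac1q}+J^{1-\frac1q}(\delta E/\tau)^{\frac1q}.
\]
Hence $J\lesssim(\zeta^{q-1}+\delta/\tau)E\lesssim\theta^\alpha E/\tau$.
\end{proof}

The rest of this section uses \eqref{RH} only through Proposition \ref{prop:relax}. A first consequence is that \eqref{FK} improves to a relative Faber--Krahn inequality.

\begin{coro}\label{cor:FK}
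For every ball $B$ of radius $r$ and every $g\in\F_0(B)$,
\[
\int|g|^q\lesssim r^q\Big(\frac{|\{g\ne0\}|}{|B|}\Big)^\alpha\int(\Gamma g)^q.
\]
\end{coro}

\begin{proof}
Apply Proposition \ref{prop:relax} to $g$ on $2B$ with $\tau=\frac12$, noting that $\{\Gamma g>0\}\subset\{g\ne0\}$. Since $B\subset B'$, the function $w$ belongs to $\F_0(B')$. By \eqref{FK},
\[
\int|g|^q\lesssim\int_{B'}\big(|w|^q+|w-g|^q\big)\lesssim\int_{B'}\big((r\Gamma w)^q+|w-g|^q\big),
\]
and the proposition bounds the right side.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{prop:iter}
There is $\eps_0>0$ with the following property. Let $B$ be a ball of radius $r$, and let $f\in\F$ satisfy $0\le f\le1$ and
\[
|2B\cap\{0<f<1\}|\le\eps_0|B|,\qquad r^q\int_{2B}(\Gamma f)^q\le\eps_0|B|.
\]
Then
\[
\min\big(|B\cap\{f=0\}|,\,|B\cap\{f=1\}|\big)\le r^q\int_{2B}(\Gamma f)^q.
\]
\end{proposition}

\begin{proof}
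For $k\ge0$ let $B_k=(\frac32+2^{-k-1})B$ and $\widetilde B_k=(1-2^{-k-4})B_k$. The radius of $\widetilde B_k$ exceeds that of $B_{k+1}$ by at least $2^{-k-3}r$. Starting from $f_0=f$, we construct functions $f_k\in\F$ with values in $[0,1]$, and we follow the two quantities
\[
e_k=\frac{r^q}{|B|}\int_{B_k}(\Gamma f_k)^q,\qquad\theta_k=\frac{|B_k\cap\{0<f_k<1\}|}{|B|}.
\]

\medskip\noindent\textbf{Step 1:} Lowering the energy.

By $(\Gamma2)$, $\Gamma f_k$ vanishes outside $\{0<f_k<1\}$. Proposition \ref{prop:relax} on $B_k$, with $\tau=2^{-k-4}$, gives $w_k\in\F$ such that
\[
\frac1{|B|}\int_{\widetilde B_k}\big((r\Gamma w_k)^q+|w_k-f_k|^q\big)\le a_k:=C_02^k\theta_k^\alpha e_k.
\]
Define
\[
f_{k+1}=T_{\frac25,\frac35}(w_k),\qquad Z_k=\widetilde B_k\cap\{|w_k-f_k|>\tfrac15\}.
\]
Then
\begin{equation}\label{eq:e}
e_{k+1}\le5^qa_k,\qquad|Z_k|\le5^qa_k|B|.
\end{equation}
Moreover, at points of $\widetilde B_k\setminus Z_k$,
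\begin{equation}\label{eq:frozen}
f_k\in\{0,1\}\quad\Longrightarrow\quad w_k\notin(\tfrac15,\tfrac45)\ \text{ and }\ f_{k+1}=f_k.
\end{equation}

\medskip\noindent\textbf{Step 2:} Shrinking the transition set.

By \eqref{eq:e} and \eqref{eq:frozen}, the set $U_k=\widetilde B_k\cap\{\frac15<w_k<\frac45\}$ has measure at most $(\theta_k+5^qa_k)|B|$. Take $0\le\chi_k\le1$ equal to $1$ on $B_{k+1}$ and to $0$ outside $\widetilde B_k$, with $\Lip(\chi_k)\le2^{k+3}/r$. The function
\[
g=\chi_k\big(T_{\frac15,\frac25}(w_k)-T_{\frac35,\frac45}(w_k)\big)
\]
vanishes outside $U_k$ and equals $1$ on $B_{k+1}\cap\{0<f_{k+1}<1\}$. By locality and $(\Gamma3)$, $\Gamma g\le(5\Gamma w_k+2^{k+3}/r)\one_{U_k}$. Corollary \ref{cor:FK} on $2B$ yields
\begin{equation}\label{eq:theta}
\theta_{k+1}\le C_12^{kq}(\theta_k+a_k)^{1+\alpha}.
\end{equation}

\medskip\noindent\textbf{Step 3:} Decay.

Let $\lambda=2^{q/\alpha}\ge2$, and choose $\eps_0$ so small that
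\[
5^qC_0\eps_0^\alpha\le\lambda^{-1},\qquad 2^{1+\alpha}C_1\eps_0^\alpha\le\lambda^{-1}.
\]
We claim that $\theta_k\le\eps_0\lambda^{-k}$ and $e_k\le e_0\lambda^{-k}$. This holds for $k=0$. If it holds for $k$, then $2^k\theta_k^\alpha\le\eps_0^\alpha$, so
\[
e_{k+1}\le5^qa_k\le\lambda^{-1}e_k\le e_0\lambda^{-k-1}.
\]
As $e_0\le\eps_0$, we also have $a_k\le\eps_0\lambda^{-k}$. So \eqref{eq:theta} gives
\[
\theta_{k+1}\le C_12^{kq}(2\eps_0\lambda^{-k})^{1+\alpha}\le\eps_0\lambda^{-k-1}.
\]
This proves the claim. By \eqref{eq:e}, it also shows that
\begin{equation}\label{eq:Z}
\sum_{k\ge0}|Z_k|\le e_0|B|\sum_{k\ge0}\lambda^{-k-1}\le e_0|B|.
\end{equation}

\medskip\noindent\textbf{Step 4:} The limit.

By \eqref{eq:frozen}, the subset of $\frac32B$ where $f_{k+1}\ne f_k$ has measure at most $\theta_k|B|+|Z_k|$, which is summable. Hence $f_k$ converges almost everywhere on $\frac32B$, and in $L^q(\frac32B)$, to some $f_\infty$. Take $0\le\chi\le1$ equal to $1$ on $B$ and to $0$ outside $\frac32B$, with $\Lip(\chi)\le2/r$. By locality and $(\Gamma3)$,
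\[
\Gamma(\chi f_k)\le\one_{\frac32B}\,\Gamma f_k+\tfrac2r\one_{\frac32B\setminus B}.
\]
Since $e_k\to0$, property $(\Gamma4)$ shows that $\chi f_\infty\in\F$ and $\Gamma(\chi f_\infty)=0$ on $B$. By $(\Gamma5)$, $f_\infty$ is constant on $B$.

On the other hand, \eqref{eq:frozen} shows that $f_\infty=f$ at the points of $B\setminus\bigcup_kZ_k$ where $f\in\{0,1\}$. So one of the sets $B\cap\{f=0\}$ and $B\cap\{f=1\}$ is contained in $\bigcup_kZ_k$, up to a null set. We conclude by \eqref{eq:Z}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $f\in\F$, let $B$ be a ball of radius $r$, and let $a<b$. We first show that
\begin{equation}\label{eq:cap}
\min\big(|B\cap\{f\le a\}|,\,|B\cap\{f\ge b\}|\big)\lesssim\frac{r^q}{(b-a)^q}\int_{2B\cap\{a<f<b\}}(\Gamma f)^q.
\end{equation}
Fix an integer $N$ such that $|2B|\le N\eps_0|B|$ for all balls. Divide $(a,b)$ into $N$ equal intervals. One of them, say $(a',b')$, satisfies $|2B\cap\{a'<f<b'\}|\le\eps_0|B|$. Let $g=T_{a',b'}(f)$ and $I=r^q\int_{2B}(\Gamma g)^q$. Then $I$ is at most $N^q$ times the right side of \eqref{eq:cap}.

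If $I\le\eps_0|B|$, Proposition \ref{prop:iter} applied to $g$ bounds the left side of \eqref{eq:cap} by $I$. Otherwise the left side is at most $|B|\le I/\eps_0$. This proves \eqref{eq:cap}.

Subtract a constant so that $0$ is a median of $f$ on $B$. For $j\in\Z$, \eqref{eq:cap} then gives
\[
2^{jq}\,|B\cap\{f\ge2^{j+1}\}|\lesssim r^q\int_{2B\cap\{2^j<f<2^{j+1}\}}(\Gamma f)^q.
\]
Summing over $j$, and doing the same for $-f$, we obtain
\[
\int_B\Big|f-\fint_Bf\Big|^q\le2^q\int_B|f|^q\lesssim r^q\int_{2B}(\Gamma f)^q.
\]
In a geodesic doubling space, such a family of inequalities implies the same inequalities with $B$ in place of $2B$ \cite[Section 9]{HK}. This is \eqref{P}. \qed

\section{Boundedness of Riesz transforms without heat kernel assumptions}

In this section $M$ is a doubling manifold and $q=2$.

\subsection{Proof of Theorem \ref{thm:riesz}}\label{sec:pfriesz}

The first assertion follows from Theorems \ref{thm:main}, \ref{thm:GS} and \ref{thm:conv}.

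Assume \eqref{FK} and \eqref{RH}, so that $(P_2)$ and \eqref{LY} hold. Let $u$ be harmonic on $2B$, and cover $B$ by a bounded number of balls $Q$ of radius $r/10$ centred in $B$. By \eqref{RH}, Caccioppoli's inequality and the mean value inequality,
\[
\Big(\fint_Q|\nabla u|^p\Big)^{1/p}\lesssim\Big(\fint_{2Q}|\nabla u|^2\Big)^{1/2}\lesssim\frac1r\sup_{4Q}|u|\lesssim\frac1r\fint_{2B}|u|.
\]
So \eqref{eq:weakRH} holds, and Theorem \ref{thm:CJKS} gives $(R_s)$ for $1<s<p+\eps$.

Conversely, \eqref{LY} implies $(P_2)$ and \eqref{FK}, and then $(R_p)$ implies \eqref{eq:weakRH}. Applying \eqref{eq:weakRH} to $u-\fint_{2B}u$ and using $(P_2)$, we get \eqref{RH}. \qed

\subsection{The case $p=\infty$}

\begin{proof}[Proof of Theorem \ref{thm:fk}(a)]
For a ball $B$ of radius $r$, let $K(B)=(r^2\lambda_1(B))^{-1}$. We have to bound $K$. Since $M$ is doubling, connected and non-compact, there is $\Lambda>1$ such that $|\Lambda B|>4|B|$ for all balls.

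It suffices to consider balls $B$ such that $K(Q)\le2K(B)$ for every ball $Q$ centred in $\Lambda B$ with radius at most $r/2$. Indeed, if some $Q$ violates this, we replace $B$ with $Q$ and repeat. At each step the radius is at least halved and $K$ is at least doubled, while the centres stay in a compact set. Since $K$ is bounded on small balls centred in a compact set, the process stops.

For such a ball let $K=K(B)$, $T=Kr^2$ and $w=(I+TL)^{-1}\one_B$. Then $w$ is of class $C^1$, and
\[
0\le w\le1,\qquad\int w\le|B|,\qquad|Lw|\le\frac1T,\qquad\int|\nabla w|^2\le\frac{|B|}T.
\]
Let $\phi\ge0$ be the first Dirichlet eigenfunction of $B$, whose eigenvalue is $1/T$. By domain monotonicity, $(I+TL)^{-1}\phi\ge\phi/2$. Hence $\int w\phi\ge\frac12\int\phi$, and $\sup_Bw\ge\frac12$.

Fix $x\in\Lambda B$. For $j\ge1$ let $Q_j=B(x,2^{-j}r)$, and let $h_j\in w+W_0^{1,2}(Q_j)$ be harmonic in $Q_j$. Testing the equation for $w-h_j$ with $w-h_j$ gives
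\[
\fint_{Q_j}|\nabla(w-h_j)|^2\le\frac1{T^2\lambda_1(Q_j)}\le\frac{2\cdot4^{-j}}T.
\]
Also $\fint_{Q_1}|\nabla h_1|^2\le\fint_{Q_1}|\nabla w|^2\lesssim1/T$. By $(RH_\infty)$,
\[
\sup_{Q_2}|\nabla h_1|\lesssim T^{-1/2},\qquad\sup_{Q_{j+2}}|\nabla(h_{j+1}-h_j)|\lesssim2^{-j}T^{-1/2}.
\]
Summing, we get $\fint_{Q_{j+1}}|\nabla w|^2\lesssim1/T$ for every $j$. Thus $|\nabla w|\lesssim T^{-1/2}$ on $\Lambda B$, and $w\ge\frac12-CK^{-1/2}$ there. If $CK^{-1/2}\le\frac14$, then $\int w\ge\frac14|\Lambda B|>|B|$, which is false. So $K$ is bounded and \eqref{FK} holds. The other claims follow from Theorem \ref{thm:riesz}.
\end{proof}

\subsection{A counterexample for finite $p$}

We add thin shortcuts to the plane at a sparse sequence of scales. They shorten distances but are almost invisible to averages. Shortcuts were used for another purpose in \cite{LLR}.

\begin{proof}[Proof of Theorem \ref{thm:fk}(b)]
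For $j\ge2$ let $R_j=4^{j^2}$ and $W_j=4^{-j}R_j=4^{j-1}4^{(j-1)^2}$. Let $G_j\subset\R^2$ be the grid of points having a coordinate in $(\Z+\frac12)R_j$, and let $E_j$ be its $2W_j$-neighbourhood. Choose a smooth $\omega_j:\R^2\to[\frac12,1]$ with $|\nabla\omega_j|\lesssim1/W_j$, equal to $\frac12$ within distance $W_j$ of $G_j$ and to $1$ outside $E_j$. The product $\omega=\prod_j\omega_j$ is locally finite. Consider the metric $\omega^2|dx|^2$, with $d\mu=\omega^2dx$.

For $t>0$, let $k=k(t)$ be the largest $j\ge2$ with $R_j\le t$, or $k=1$ if there is none. Put $c(x,t)=\prod_{j>k}\omega_j(x)$. Since $t/W_j\le4^{1-j}$ for $j\ge k+2$, we have $\prod_{j>k}\omega_j\simeq c(x,t)$ on any fixed dilate of the Euclidean disc $D(x,t)$.

\emph{Averages.} The set $E_j$ is $R_j$-periodic. Up to a null set it is a union of squares of the lattice $W_j\Z^2$, and $R_i$ divides $W_j$ for $i<j$. So, on each square of the lattice $R_k\Z^2$, the sets $E_2,\dots,E_k$ are independent, with densities at most $8\cdot4^{-j}$. Hence every negative power of $\prod_{j\le k}\omega_j$ has bounded average on $D(x,t)$. With Jensen's inequality this gives
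\begin{equation}\label{eq:avg}
\fint_{D(x,t)}\omega^s\,dx\simeq_s c(x,t)^s,\qquad s\in\R.
\end{equation}

\emph{Distances.} We claim that for $|x-y|=t$,
\begin{equation}\label{eq:dist}
d(x,y)\simeq\ell(x,t):=2^{-k}c(x,t)\,t.
\end{equation}
This is clear if $k=1$. The lower bound holds because $\omega\gtrsim2^{-k}c(x,t)$ on $D(x,t)$. For the upper bound, let $\Sigma_j$ be the grid of points having a coordinate in $\frac12(R_2+\dots+R_j)+R_j\Z$. On $\Sigma_j$ we have $\omega_2=\dots=\omega_j=\frac12$. From $x$, go straight to $\Sigma_2$, then along $\Sigma_2$ to $\Sigma_3$, and so on up to $\Sigma_k$. This path has length $\lesssim c(x,t)\sum_{j\le k}2^{-j}R_j\lesssim\ell(x,t)$. Do the same from $y$, and join the endpoints along $\Sigma_k$. This proves \eqref{eq:dist}.

When $k$ increases by one, $\ell(x,t)/t$ is multiplied by a number in $[\frac12,1]$. Hence $\frac12\sqrt\lambda\le\ell(x,\lambda t)/\ell(x,t)\le\lambda$ for $\lambda\ge1$. So the metric is complete, and
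\[
D(x,t/C)\subset B(x,r)\subset D(x,Ct)\qquad\text{when }r\simeq\ell(x,t).
\]
By \eqref{eq:avg}, $V(x,r)\simeq c(x,t)^2t^2\simeq4^kr^2$, and \eqref{VD} holds.

\emph{Conclusion.} Harmonic functions and Dirichlet integrals are the Euclidean ones, and $\Gamma u=|\nabla u|/\omega$ with the Euclidean gradient. If $u$ is harmonic in $2D$, where $D=D(x,t)$, then \eqref{eq:avg} gives for every finite $p$
\[
\Big(\fint_D(\Gamma u)^p\,d\mu\Big)^{1/p}\lesssim\frac{\sup_D|\nabla u|}{c(x,t)}\lesssim\Big(\fint_{2D}(\Gamma u)^2\,d\mu\Big)^{1/2}.
\]
Since balls and discs are comparable, \eqref{RH} follows by covering. Finally, a standard bump function on $D(x,t/C)$ has energy $\simeq1$ and squared $L^2(\mu)$ norm $\simeq4^kr^2$. Letting $t\to\infty$, we see that \eqref{FK} fails. So does $(P_2)$, by Theorem \ref{thm:conv}.
\end{proof}

\section{Harnack inequalities under spectral curvature bounds}

In this section $n\ge3$, $\mu$ is the Riemannian measure, and $\kappa=\frac{n-2}{n-1}$.

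\subsection{Reverse H\"older inequalities from Bochner's formula}

The computation below is classical in the study of ends; see \cite{SY,CSZ,LW}.

\begin{lemma}\label{lem:boch}
Assume \eqref{VD}, \eqref{S} and \eqref{Ric} with $0<\gamma<1/\kappa$. Put $\beta_+=(1+\sqrt{1-\kappa\gamma})/\gamma$. Then $\beta_+>\kappa$, and \eqref{RH} holds whenever $2<p<2\sigma\beta_+$.
\end{lemma}

\begin{proof}
The polynomial $\gamma\beta^2-2\beta+\kappa$ is negative at $\beta=\kappa$, and $\beta_+$ is its larger root. So $\beta_+>\kappa$, and
\begin{equation}\label{eq:beta}
\beta\gamma<2-\kappa/\beta\qquad\text{for }\kappa\le\beta<\beta_+.
\end{equation}

Let $u$ be harmonic in $2B$, and put $v=(|\nabla u|^2+\eps)^{1/2}$. Since $\nabla^2u$ has trace zero, $|\nabla v|^2\le\frac{n-1}n|\nabla^2u|^2$. Bochner's formula gives
\[
v\Delta v=|\nabla^2u|^2-|\nabla v|^2+\Ric(\nabla u,\nabla u)\ge\frac{|\nabla v|^2}{n-1}+\rho\,(v^2-\eps).
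\]
For $\beta$ as in \eqref{eq:beta}, the function $\psi=v^\beta$ therefore satisfies
\[
\psi\Delta\psi\ge\Big(1-\frac\kappa\beta\Big)|\nabla\psi|^2+\beta\rho\psi^2-\beta\rho\,\eps v^{2\beta-2}.
\]
The last term tends to $0$ locally uniformly as $\eps\to0$. Multiply by $\chi^2$, where $\chi\ge0$ is Lipschitz with compact support in $2B$. Integrate by parts and apply \eqref{Ric} to $\chi\psi$:
\[
\Big(2-\frac\kappa\beta\Big)\int\chi^2|\nabla\psi|^2\le\beta\gamma\int|\nabla(\chi\psi)|^2+2\int\chi\psi|\nabla\chi||\nabla\psi|+o(1).
\]
By \eqref{eq:beta} and Young's inequality, $\int|\nabla(\chi\psi)|^2\lesssim\int\psi^2|\nabla\chi|^2+o(1)$. Now apply \eqref{S} on $2B$ and let $\eps\to0$. For $1\le a<b\le2$ we get
\[
\Big(\fint_{aB}|\nabla u|^{2\sigma\beta}\Big)^{1/\sigma}\lesssim\frac1{(b-a)^2}\fint_{bB}|\nabla u|^{2\beta}.
\]
Use this for finitely many exponents $\kappa=\beta_0<\dots<\beta_m<\beta_+$, with $\beta_{i+1}\le\sigma\beta_i$ and $2\sigma\beta_m\ge p$, on balls shrinking from $2B$ to $B$. Since $2\kappa<2$, this gives \eqref{RH}.
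\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ric}]
We have $p_*=2\sigma\beta_+$. If $\gamma\le\frac n{n-1}=2-\kappa$, then $\gamma<1/\kappa$ and $\beta_+\ge1$, so $p_*>2$. If $\sigma=\frac n{n-2}$, then $p_*>2\sigma\kappa=\frac{2n}{n-1}>2$. In both cases Lemma \ref{lem:boch} gives \eqref{RH} for $2<p<p_*$. Also, \eqref{S} implies \eqref{FK} by H\"older's inequality. Theorems \ref{thm:main} and \ref{thm:riesz} now apply. The endpoint is treated in Section \ref{sec:sharp}.
\end{proof}

\begin{rem}
Under \eqref{VD} and \eqref{S}, the estimates \eqref{LY} also follow from the inequality $\|\nabla\xi\|_2^2\lesssim\|d\xi\|_2^2+\|d^*\xi\|_2^2$ for compactly supported $1$-forms. Indeed, for $\xi=\chi\,du$ with $u$ harmonic, the right side equals $\int|\nabla\chi|^2|\nabla u|^2$, and \eqref{S} applied to $|\xi|$ gives $(RH_{2\sigma})$. In particular, the doubling manifolds with Gaussian upper bounds and subcritical Ricci curvature studied in \cite{CMO} all satisfy the parabolic Harnack inequality.
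\end{rem}

\subsection{Minimal hypersurfaces and optimality}\label{sec:sharp}

\begin{proof}[Proof of Corollary \ref{cor:min}]
The Michael--Simon inequality \cite{MS} gives
\[
\|\phi\|_{\frac{2n}{n-2}}\le C_n\|\nabla\phi\|_2,\qquad\phi\in C_c^\infty(M).
\]
This implies $V(x,r)\ge c_nr^n$ \cite{SC}. Together with $V(x,r)\le\Theta r^n$, we obtain \eqref{VD}, and \eqref{S} with $\sigma=\frac n{n-2}$. By the Gauss equation $\Ric=-\II^2$. Since $\II$ has trace zero, $\rho\ge-\frac{n-1}n|\II|^2$. So \eqref{Ric} holds with $\gamma=\frac{n-1}{n\eta}<\frac{n-1}{n-2}$, and Theorem \ref{thm:ric} applies.
\end{proof}

Both endpoints are excluded by the $n$-dimensional catenoid, whose stability constant was computed in \cite{TZ}. It is minimal and has Euclidean volume growth, so it satisfies \eqref{VD}, and \eqref{S} with $\sigma=\frac n{n-2}$. Write its metric as $dt^2+y(t)^2g_{\mathbb S^{n-1}}$. The lowest Ricci curvature is attained in the direction $\partial_t$, and
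\[
\rho=-\frac{n-1}n|\II|^2=-(n-1)\frac{y''}y.
\]
The positive function $\psi=y^{2-n}$ satisfies $\Delta\psi=(2-n)y^{1-n}y''=\kappa\rho\psi$. Therefore
\[
\int\big(|\nabla\phi|^2+\kappa\rho\phi^2\big)=\int\psi^2|\nabla(\phi/\psi)|^2\ge0 .
\]
This is \eqref{Ric} with $\gamma=\frac{n-1}{n-2}$, and it is also the stability inequality with $\eta=\frac{n-2}n$. But for $n\ge3$ the height function of the catenoid is bounded, harmonic and non-constant. So the Harnack inequality fails, and hence so does $(P_2)$.

\section{Reverse H\"older inequalities under elliptic perturbation}

Let $M$ be a doubling manifold with \eqref{FK}. The coefficient fields we consider satisfy
\[
\operatorname{Re}\langle A\xi,\xi\rangle\ge c_A|\xi|^2,\qquad|A\xi|\le C_A|\xi|
\]
for complex tangent vectors $\xi$, with $c_A>0$. Property \eqref{RH} for $L_A$ refers to complex weak solutions of $L_Au=0$. There is no maximum principle for such solutions, but none was used in Section \ref{sec:main}.

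\begin{proof}[Proof of Theorem \ref{thm:pert}]
We check that Proposition \ref{prop:relax} holds with $q=2$. Keep the notation of its proof, with $f$ real, and complexify the spaces $\F_0$. By the Lax--Milgram lemma there is $w\in f+\F_0(B')$ such that
\[
\int\langle A_0\nabla w,\nabla\phi\rangle+r^{-2}\int(w-f)\overline\phi=0,\qquad\phi\in\F_0(B').
\]
Define $J=\int_{B'}(|\nabla w|^2+r^{-2}|w-f|^2)$, and $J_i$ as the same integral over $2Q_i$. The choice $\phi=w-f$ gives $J\lesssim\int_{S\cap B'}|\nabla w||\nabla f|$, which replaces \eqref{eq:EL}.

By \eqref{FK} and the Lax--Milgram lemma, there is $h_i\in w+\F_0(2Q_i)$ with $\int\langle A_0\nabla h_i,\nabla\phi\rangle=0$ for all $\phi\in\F_0(2Q_i)$. Subtract the two equations and take $\phi=w-h_i$. With norms in $L^2(2Q_i)$,
\[
\|\nabla(w-h_i)\|^2\lesssim r^{-2}\|w-f\|\,\|w-h_i\|\lesssim\delta J_i^{1/2}\|\nabla(w-h_i)\|.
\]
So $\|\nabla(w-h_i)\|^2\lesssim\delta^2J_i$. This gives \eqref{eq:compare} and $\|\nabla h_i\|^2\lesssim J_i$. Step 3 is unchanged, and $\operatorname{Re}w$ has the properties stated in Proposition \ref{prop:relax}. The rest of Section \ref{sec:main} now yields $(P_2)$.

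By Theorem \ref{thm:conv}, every $L_A$ then satisfies $(RH_{2+\eps})$ for some $\eps>0$. If $A$ is real and symmetric, it defines a Dirichlet space whose gradient and intrinsic distance are comparable to those of $M$. This space satisfies \eqref{VD} and $(P_2)$. We obtain \eqref{eq:weakRH} with $p=2+\eps$ as in Section \ref{sec:pfriesz}, and Theorem \ref{thm:CJKS} gives the bounds for $\nabla L_A^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC} P. Auscher and T. Coulhon, Riesz transform on manifolds and Poincar\'e inequalities, \emph{Ann. Sc. Norm. Super. Pisa} (5) 4 (2005), 531--555.

\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong and S. Hofmann, Riesz transform on manifolds and heat kernel regularity, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 911--957.

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, Gaussian heat kernel bounds through elliptic Moser iteration, \emph{J. Math. Pures Appl.} 106 (2016).

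\bibitem{BF} F. Bernicot and D. Frey, Riesz transforms through reverse H\"older and Poincar\'e inequalities, arXiv:1503.02508.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS, 2011.

\bibitem{BG} E. Bombieri and E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, \emph{Invent. Math.} 15 (1972), 24--46.

\bibitem{CSZ} H.-D. Cao, Y. Shen and S. Zhu, The structure of stable minimal hypersurfaces in $\R^{n+1}$, \emph{Math. Res. Lett.} 4 (1997), 637--644.

\bibitem{Ca} G. Carron, Geometric inequalities for manifolds with Ricci curvature in the Kato class, \emph{Ann. Inst. Fourier} 69 (2019).

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends, \emph{Duke Math. J.} 133 (2006), 59--93.

\bibitem{CDLY} P. Chen, X. T. Duong, J. Li and L. Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, arXiv:2611.35488.

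\bibitem{CMO} P. Chen, J. Magniez and E. M. Ouhabaz, Riesz transforms on non-compact manifolds, arXiv:1411.0137.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem{CD} T. Coulhon and X. T. Duong, Riesz transforms for $1\le p\le2$, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.

\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora, Gradient estimates for heat kernels and harmonic functions, \emph{J. Funct. Anal.} 278 (2020); arXiv:1703.02152.

\bibitem{De} B. Devyver, A Gaussian estimate for the heat kernel on differential forms and application to the Riesz transform, \emph{Math. Ann.} 358 (2014).

\bibitem{Ge} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.} 130 (1973), 265--277.

\bibitem{Gr} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.} 182 (1991), 55--87.

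\bibitem{HK} P. Haj{\l}asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no. 688.

\bibitem{HS} W. Hebisch and L. Saloff-Coste, On the relation between elliptic and parabolic Harnack inequalities, \emph{Ann. Inst. Fourier} 51 (2001), 1437--1481.

\bibitem{Ji} R. Jiang, Riesz transform via heat kernel and harmonic functions on non-compact manifolds, \emph{Adv. Math.} 377 (2021).

\bibitem{KZ} S. Keith and X. Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} 167 (2008), 575--599.

\bibitem{LLR} E. Le Donne, S. Li and T. Rajala, Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces, \emph{Proc. London Math. Soc.} 115 (2017).

\bibitem{LW} P. Li and J. Wang, Weighted Poincar\'e inequality and rigidity of complete manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006), 921--982.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

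\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{MS} J. H. Michael and L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, \emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{SS} R. Schoen and L. Simon, Regularity of stable minimal hypersurfaces, \emph{Comm. Pure Appl. Math.} 34 (1981), 741--797.

\bibitem{SY} R. Schoen and S.-T. Yau, Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature, \emph{Comment. Math. Helv.} 51 (1976), 333--341.

\bibitem{Sh} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, \emph{Ann. Inst. Fourier} 55 (2005), 173--197.

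\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.} 75 (1996), 273--297.

\bibitem{TZ} L.-F. Tam and D. Zhou, Stability properties for the higher dimensional catenoid in $\R^{n+1}$, \emph{Proc. Amer. Math. Soc.} 137 (2009), 3451--3461.

\end{thebibliography}

\end{document}
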